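\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\be{{\bf e}}
\def\bff{{\bf f}}
\def\bn{{\bf n}}
\def\bp{{\bf p}}
\def\bu{{\bf u}}
\def\bx{{\bf x}}
\def\bQ{{\bf Q}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title[Exponents of values of Hecke--Mahler series]
{Exponents of approximation to values of Hecke--Mahler series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
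Let $\xi_{\theta,\rho}$ be the Hecke--Mahler series of irrational slope $\theta$ and
intercept $\rho$. We determine how the exponents of polynomial approximation to its value at
an algebraic point depend on this point. For a reduced fraction $a/b$ with $0<|a|<b$,
Mahler's exponents $w_n$ satisfy
$$
1+w_n\bigl(\xi_{\theta,\rho}(a/b,1)\bigr)
=\max\Bigl\{n+1,\ \Bigl(1-\frac{\log|a|}{\log b}\Bigr)\Omega_n\Bigr\},\qquad n\ge1,
$$
where $\Omega_n$ depends only on $n$, $\theta$ and $\rho$. This gives the irrationality
exponent at every rational point. When $\theta$ has bounded partial quotients, we deduce that
$w_n=n$ for all $n$ at points close to the unit circle, and we obtain measures of algebraic
independence with the best possible exponent. We further prove that all Sturmian numbers have
uniform exponents $\widehat w_n=n$, and that the Fibonacci binary number satisfies
$w_n=n+O(\log n)$.
\end{abstract}

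\maketitle

\tableofcontents

\section{Introduction and main results}\label{intro}

In this paper, $\theta=[0;a_1,a_2,\ldots]$ is an irrational number with convergents $p_k/q_k$,
and $\rho$ lies in $[0,1)$. The quantity
$$
R(\theta)=\limsup_{k\to\infty}\ q_{k+1}/q_k
$$
is finite exactly when $\theta$ has bounded partial quotients. To the Sturmian sequence
$s_n=\lfloor n\theta+\rho\rfloor-\lfloor(n-1)\theta+\rho\rfloor$ is attached the
Hecke--Mahler series
$$
\xi_{\theta,\rho}(\beta,\alpha)=\sum_{n\ge1}s_n\,\beta^n\alpha^{\lfloor n\theta+\rho\rfloor}.
$$
Hecke's original series is
$$
h_\theta(\beta)=\sum_{n\ge1}\lfloor n\theta\rfloor\beta^n=\frac{\xi_{\theta,0}(\beta,1)}{1-\beta}.
$$
We call a point $(\beta,\alpha)$ \emph{admissible} if $\beta$ and $\alpha$ are nonzero
algebraic numbers with $|\beta\alpha^\theta|<1$ and $\beta\ne1$. Completing work of Mahler
\cite{Mah29} and of Loxton and van der Poorten \cite{LvdP}, Bugeaud and Laurent
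\cite[Theorem 1.1]{BL} proved that $\xi_{\theta,\rho}$ is transcendental at every admissible
point. Luca, Ouaknine and Worrell \cite{LOW1,LOW2} gave another approach, through the Subspace
Theorem. For quadratic $\theta$, Masser \cite{Mas} established the algebraic independence of
the values of $h_\theta$ at distinct nonzero algebraic points of the unit disc.

The next question is how well these numbers can be approximated. For a real number $\xi$,
Mahler's exponent $w_n(\xi)$ is the supremum of the $w$ such that
\begin{equation}\label{defwn}
0<|P(\xi)|\le X^{-w}
\end{equation}
has, for arbitrarily large $X$, a solution in integer polynomials $P$ of degree at most $n$
with coefficients bounded by $X$ in absolute value. The uniform exponent $\widehat w_n(\xi)$ is
obtained by requiring a solution for all large $X$. Both are at least $n$ when $\xi$ is
transcendental, and both equal $n$ for almost all $\xi$. The irrationality exponent is
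$\mu(\xi)=1+w_1(\xi)$.

At the points $(1/b,1/a)$, where $b\ge2$ and $a\ge1$ are integers, there are explicit continued
fractions, the first of which go back to B\"ohmer \cite{Boh}. From them, Bugeaud and Laurent
\cite[Theorem 1.5]{BL} derived a formula for $\mu(\xi_{\theta,\rho}(1/b,1/a))$ in terms of the
partial quotients of $\theta$ and the Ostrowski digits of $\rho-\theta$. Its value, which we
denote by $\nu(\theta,\rho)$, does not depend on $a$ and $b$. For instance,
$\nu(\theta,0)=1+R(\theta)$; see \cite{AA}. In higher degree, Adamczewski and Bugeaud \cite{AB}
showed that all the $w_n(\xi_{\theta,\rho}(1/b,1))$ are finite when $\theta$ has bounded partial
quotients; see also \cite{Ng} for recent transcendence measures.

The explicit approximations lose their strength at a point $a/b$ with $|a|\ge2$, where their
exponent is multiplied by $1-\log|a|/\log b$. For $\theta=(\sqrt5-1)/2$ and $a/b=2/3$, it falls
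below $1$. Our first theorem says that, in every degree, this loss is the only effect of a change
of point, until Dirichlet's bound takes over.

Let $K\subset\C$ be a number field. For a place $v$ of $K$, let $|\cdot|_v$ be the usual
absolute value raised to the power $[K_v:\Q_v]/[K:\Q]$, and let $v_0$ be the place given by the
inclusion in $\C$. For a nonzero polynomial or vector $P$ over $K$, we write $|P|_v$ for the
largest absolute value of its coefficients and $h(P)=\sum_v\log|P|_v$ for its height. The height
$h(c)$ of a number $c$ is that of $(1,c)$. For $\xi$ in $K_{v_0}$, let $\omega_n(\xi;K)$ be the
supremum of the $\omega$ such that
\begin{equation}\label{defomega}
|P(\xi)|_{v_0}\le|P|_{v_0}\,\exp(-\omega\,h(P))
\end{equation}
holds for infinitely many pairwise non-proportional $P$ in $K[Y]$ of degree at most $n$. If
$\xi$ is transcendental, then $\omega_n(\xi;\Q)=1+w_n(\xi)$ in the real case, and Minkowski's
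theorem gives $\omega_n(\xi;K)\ge n+1$ in general.

With an admissible point $(\beta,\alpha)$ in $K^2$ we associate the vector $\be=(e_v)_v$ and the
numbers $\|\be\|$ and $\lambda$ defined by
$$
e_v=-\log|\beta|_v-\theta\log|\alpha|_v,\qquad
\|\be\|=\sum_v\max\{0,e_v\},\qquad \lambda=\frac{e_{v_0}}{\|\be\|}.
$$
We have $\sum_ve_v=0$ and $0<\lambda\le1$. For $K=\Q$, the number $\lambda$ equals $1$ at
$(1/b,1/a)$, and it equals $1-\log|a|/\log b$ at $(a/b,1)$ if the fraction is reduced.

\begin{theorem}\label{main}
For $n\ge1$, set $\Omega_n=1+w_n(\xi_{\theta,\rho}(1/2,1))$. For every number field $K\subset\C$
and every admissible point $(\beta,\alpha)$ in $K^2$, we have
$$
\omega_n\bigl(\xi_{\theta,\rho}(\beta,\alpha);K\bigr)=\max\{n+1,\ \lambda\,\Omega_n\}.
$$
\end{theorem}

In particular, none of the exponents $w_n$ of a Sturmian number depends on the integer base in
which its digits are read. Since $\Omega_1=\nu(\theta,\rho)$, we also obtain the irrationality
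exponent at all rational points.

\begin{corollary}\label{cormu}
At every admissible point $(\beta,\alpha)$ in $\Q^2$, the irrationality exponent of
$\xi_{\theta,\rho}(\beta,\alpha)$ is $\max\{2,\lambda\,\nu(\theta,\rho)\}$. Thus, for coprime
integers $a,b$ with $0<|a|<b$,
$$
\mu\bigl(h_\theta(a/b)\bigr)
=\max\Bigl\{2,\ \bigl(1+R(\theta)\bigr)\Bigl(1-\frac{\log|a|}{\log b}\Bigr)\Bigr\}.
$$
\end{corollary}

Our second theorem bounds $\Omega_n$, and it applies to several values at once. In
Definition \ref{defcorner} we introduce a number $\kappa(\theta,\rho)\ge1$, which satisfies
$$
\kappa(\theta,\rho)\le6R(\theta)^4,\qquad\kappa(\theta,0)\le R(\theta).
$$
For $\bn=(n_1,\ldots,n_r)$, we define $\omega_\bn(\xi_1,\ldots,\xi_r;K)$ by \eqref{defomega},
using polynomials in $Y_1,\ldots,Y_r$ of degree at most $n_j$ in $Y_j$.

\begin{theorem}\label{several}
For $1\le j\le r$, let $\xi_j=\xi_{\theta_j,\rho_j}(\beta_j,\alpha_j)$, where $\theta_j$ has
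bounded partial quotients and $(\beta_j,\alpha_j)\in K^2$ is admissible for $\theta_j$. Put
$\kappa_j=\kappa(\theta_j,\rho_j)$. Assume that the associated vectors
$\be^{(1)},\ldots,\be^{(r)}$ are linearly independent over $\R$, and let $\lambda$ be the least
number such that $e_{v_0}\le\lambda\|\be\|$ for every $\be$ in their real span. Then
$\xi_1,\ldots,\xi_r$ are algebraically independent and, for every $\bn$,
$$
\omega_\bn(\xi_1,\ldots,\xi_r;K)\le
\max\Bigl\{\prod_{j=1}^r(1+n_j),\ \lambda\prod_{j=1}^r(1+\kappa_jn_j)\Bigr\}.
$$
\end{theorem}

When all the $\alpha_j$ equal $1$, the assumption means that the $\beta_j$ are multiplicatively
independent. The first term in the maximum is Dirichlet's lower bound. Hence the theorem gives
the exact exponent, in all degrees, as soon as $\lambda\kappa_1\cdots\kappa_r\le1$.

\begin{corollary}\label{corgeneric}
Assume that $\theta$ has bounded partial quotients, and let $a,b$ be coprime integers with
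$b^{1-1/R(\theta)}\le|a|<b$. Then $w_n(h_\theta(a/b))=n$ for every $n\ge1$.
\end{corollary}

For $\theta=(\sqrt5-1)/2$, the corollary applies to $h_\theta(2/3)$. For the same slope and the
two points $4/5$ and $6/7$, we have $\lambda<0.28<R(\theta)^{-2}$. Consequently,
$$
\bigl|P\bigl(h_\theta(4/5),h_\theta(6/7)\bigr)\bigr|\gg_{\bn,\varepsilon}
X^{1-(n_1+1)(n_2+1)-\varepsilon}
$$
for all nonzero integer polynomials $P$ of bidegree at most $(n_1,n_2)$ with coefficients bounded
by $X$.

We turn to results which include the points with $\lambda=1$. For some slopes, the bound
$\Omega_n\le1+\kappa(\theta,\rho)n$ can be made asymptotically sharp.

\begin{theorem}\label{golden}
Assume that $\theta$ has bounded partial quotients and that $\min\{a_k,a_{k+1}\}=1$ for all large
$k$. There is a constant $C$, depending only on $\theta$, such that
$$
n\le w_n\bigl(h_\theta(\beta)\bigr)\le n+C\log(n+2)
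$$
for every $n\ge1$ and every rational number $\beta$ with $0<|\beta|<1$.
\end{theorem}

This covers the Fibonacci binary number, or rabbit constant,
$h_{(\sqrt5-1)/2}(1/2)=0.7098\ldots$ The uniform exponents can be found without any assumption
on the slope.

\begin{theorem}\label{uniform}
For all $\theta$ and $\rho$, every admissible point $(\beta,\alpha)$ in $\Q^2$ and every $n\ge1$,
we have $\widehat w_n(\xi_{\theta,\rho}(\beta,\alpha))=n$.
\end{theorem}

Koksma's exponent of approximation by algebraic numbers satisfies
$w_n^*\ge\widehat w_n/(\widehat w_n-n+1)$; see \cite{BL05}. So all these numbers satisfy
Wirsing's conjecture $w_n^*\ge n$.

Let us point out what we do not obtain. The exact value of $\Omega_n$ for $n\ge2$ remains open.
At an irrational point, our exact results concern polynomials over a field $K$ containing the
point, and not integer polynomials. Finally, the implied constants in the measures are
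ineffective.

The proofs rest on Proposition \ref{key}. Up to an affine change of small height,
$\xi_{\theta,\rho}(\beta,\alpha)$ is very close to a fixed Laurent polynomial in two $S$-units
of large height. The proposition shows that any approximation to such a number which beats
Dirichlet's bound comes from an approximation of Hermite--Pad\'e type between Laurent
polynomials, and that no constant is lost on the way. The latter approximation can be specialized
at any other point, which gives Theorem \ref{main}. It can also be bounded by means of Newton
polygons, which gives the other theorems.

Several ingredients are borrowed. Applying the Subspace Theorem to power series at $S$-unit
points, after multiplication by many monomials, is an idea of Corvaja and Zannier \cite{CZ02} and
of Bugeaud, Corvaja and Zannier \cite{BCZ}. It is akin to Steinmetz's treatment of moving targets
\cite{St}. Bases adapted to filtrations are used as in \cite{CZ04,EF}. The sparseness expressed in
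Lemma \ref{sparse} underlies \cite{LOW1,LOW2}, and Lemma \ref{chain} is an instance of the path
counting of Gessel and Viennot \cite{GV}.

\section{Expansions of Hecke--Mahler series}\label{expansions}

For $\ba=(n,m)$ in $\Z^2$, we call $n(\ba)=n$ the abscissa of $\ba$, and we put
$L(\ba)=n\theta-m$ and $z^{\ba}=\beta^n\alpha^m$. Then
\begin{equation}\label{size}
-\log|z^{\ba}|_v=n(\ba)\,e_v+L(\ba)\log|\alpha|_v .
\end{equation}
Set $\bb_k=(q_k,p_k)$ and $\delta_k=(-1)^kL(\bb_k)>0$. We use two classical facts, valid for
$k\ge1$. First, $|L(\ba)|\ge\delta_k$ if $\ba\ne0$ and $|n(\ba)|<q_{k+1}$. Second, any
$q_k+q_{k+1}$ consecutive multiples of $\theta$ cut $\R/\Z$ into arcs of lengths $\delta_k$ and
$\delta_{k+1}$. It follows that the abscissae of distinct points of
$$
\cA_k=\{\ba\in\Z^2:\ n(\ba)\ge1,\ 0\le L(\ba)+\rho<\delta_k\}
$$
differ by at least $q_{k+1}$, and that the smallest of them is at most $q_k+q_{k+1}$.

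\begin{lemma}\label{sparse}
Let $(\beta,\alpha)\in K^2$ be admissible. For large $k$, we have
$$
\xi_{\theta,\rho}(\beta,\alpha)=c_k+d_k\sum_{\ba\in\cA_k}z^{\ba},
$$
where $c_k\in K$ and $d_k\in K^\times$ satisfy $h(c_k),h(d_k)\ll q_k$ and $|d_k|\ll1$.
\end{lemma}

\begin{proof}
Let $\Sigma(x,y)$ be the sum of the $z^{\ba}$ with $n(\ba)\ge1$ and $x\le L(\ba)+\rho<y$. As
$s_n=1$ if and only if the fractional part of $n\theta+\rho$ is less than $\theta$, we have
$\xi_{\theta,\rho}(\beta,\alpha)=\Sigma(0,\theta)$. Put $\bb=(-1)^k\bb_k$. In the identity
$$
\Sigma(0,\theta)+\Sigma(\theta,\theta+\delta_k)=\Sigma(0,\delta_k)+\Sigma(\delta_k,\theta+\delta_k),
$$
translation by $(1,0)$ and by $\bb$ allows us to replace the second and fourth terms by
$\beta\,\Sigma(0,\delta_k)$ and $z^{\bb}\,\Sigma(0,\theta)$. The error is a signed sum $E_k$ of at
most $q_k+1$ monomials in $\beta,\alpha$ with exponents $O(q_k)$. Thus
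$$
(1-z^{\bb})\,\Sigma(0,\theta)=E_k+(1-\beta)\,\Sigma(0,\delta_k).
$$
By \eqref{size}, $|z^{\bb}|$ is either very small or very large, and we divide by $1-z^{\bb}$.
\end{proof}

We shall need the shape of the convex hull of $\cA_k$. Let $\cC^+$ (resp. $\cC^-$) be the set of
the $\ba$ in $\Z^2$ with $n(\ba)\ge1$ and $L(\ba)+\rho\ge0$ (resp. $L(\ba)+\rho<0$). For $t>0$,
the function
$$
\phi_t(\ba)=|L(\ba)+\rho|+t\,n(\ba)
$$
is affine on each of these two sets.

\begin{definition}\label{defcorner}
A corner is a point which, for some $t>0$, is the only point where $\phi_t$ attains its minimum
on $\cC^+$, or on $\cC^-$. We set
$$
\kappa(\theta,\rho)=\limsup_{X\to\infty}\ \frac1X\,
\min\{n(\ba):\ \ba\text{ is a corner and }n(\ba)>X\}.
$$
\end{definition}

\begin{lemma}\label{corners}
We have $\kappa(\theta,\rho)\le6R(\theta)^4$. If $\rho=0$ and $j\ge3$, then $\bb_j$ is a corner,
so that $\kappa(\theta,0)\le R(\theta)$. In this case, on the set $\cC^\pm$ containing $\bb_j$,
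a suitable $\phi_t$ attains its minimum exactly at the points $\bb_j+i\bb_{j+1}$ with
$0\le i\le a_{j+2}$.
\end{lemma}

\begin{proof}
Let $q_k\le X<q_{k+1}$. The values of $L$ at two points with abscissae in $[1,X]$ differ by at
least $\delta_k$. So, in one of the sets $\cC^\pm$, all points of abscissa at most $X$ satisfy
$|L+\rho|\ge\delta_k/2$. This set contains a point of abscissa at most $X'=q_{k+3}+q_{k+4}$ with
$|L+\rho|\le\delta_{k+3}<\delta_k/3$. Choose $t$ strictly between $\delta_k/(12q_{k+4})$ and
$\delta_k/(6X')$, avoiding a countable set so that the minimum of $\phi_t$ is attained only once.
This minimum is less than $\delta_k/2$. Hence the corresponding corner has its abscissa in
$(X,6q_{k+4})$.

Now let $\rho=0$. On the set $\cC^\pm$ containing $\bb_j$, the quantity
$$
q_{j+1}|L(\ba)|+\delta_{j+1}\,n(\ba)=|\det(\ba,\bb_{j+1})|
$$
is a positive integer, equal to $1$ exactly at the points listed in the lemma. The lists for
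$j-2$ and $j$ have only $\bb_j$ in common. Averaging the two functions $\phi_t$ shows that $\bb_j$
is a corner.
\end{proof}

For a lattice $\Gamma$, we write the elements of the group ring $K[\Gamma]$ as Laurent
polynomials $\sum c_\gamma Z^\gamma$. A homomorphism $\chi:\Gamma\to K^\times$ extends by
linearity to $K[\Gamma]$. The vertices and edges of a Laurent polynomial are those of the convex
hull of its support. The next lemma describes the series at a given scale $N_i$.

\begin{lemma}\label{limit}
Assume that $\theta$ has bounded partial quotients, and put $\kappa=\kappa(\theta,\rho)$ and
$R=R(\theta)$. Let $(N_i)$ be a sequence tending to infinity, and let $0<\eta<1<T$. After passing
to a subsequence, there are an injective linear form $\tau:\Z^2\to\R$ and a Laurent polynomial
$g\in\Z[\Z^2]$, with coefficients $0$ and $1$ and with $\tau\ge0$ on its support, which have the
following properties.

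$(i)$ For every admissible point $(\beta,\alpha)\in K^2$ and all large $i$, there are a
homomorphism $\chi_i$ from $\Z^2$ to the group generated by $\beta$ and $\alpha$, and numbers
$c^{(i)}\in K$, $d^{(i)}\in K^\times$ of height $O(\eta N_i)$, such that
$$
-\log|\chi_i(\gamma)|_v=(e_v\,\tau(\gamma)+o(1))N_i\quad\text{for all }\gamma\text{ and }v,
$$
$$
\Bigl|\frac{\xi_{\theta,\rho}(\beta,\alpha)-c^{(i)}}{d^{(i)}}-\chi_i(g)\Bigr|_{v_0}
\ll\exp(-e_{v_0}TN_i).
$$

$(ii)$ If $\Delta>0$ and $\kappa(\Delta+C\eta)<T$, then $g$ has a vertex $\gamma$ with
$\Delta<\tau(\gamma)\le\kappa(\Delta+C\eta)$.

$(iii)$ If every $N_i$ is the abscissa of a corner and $C\eta<1$, then $g$ has a vertex $\gamma$
with $1-C\eta\le\tau(\gamma)\le1$.

$(iv)$ Let $\rho=0$, let $\theta$ be as in Theorem \ref{golden}, and let $\Delta>0$ satisfy
$R^2(\Delta+C\eta)<T$. Then $g$ has an edge $[\gamma,\gamma+\gamma']$, with $\gamma'$ primitive,
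such that $x=\tau(\gamma)$ and $y=\tau(\gamma')$ are positive and
$$
x\le\Delta+C\eta,\qquad\Delta<x+y\le R^2(\Delta+C\eta),\qquad|x-\vartheta y|\le C\eta,
$$
where $\vartheta$ is an irrational number whose partial quotients are at most $\max_ka_k$.

Here $C$ depends only on $\theta$, and the constant in $O(\eta N_i)$ depends only on $\theta$ and
on the point.
\end{lemma}

\begin{proof}
Let $k=k(i)$ be the odd integer with $q_k\le\eta N_i<q_{k+2}$, and let $\ba_0$ be the point of
$\cA_k$ of smallest abscissa. We have $n(\ba_0)+q_k\le C_1\eta N_i$, with $C_1$ depending only on
$\theta$. Consider the vectors $\ba-\ba_0$, for $\ba$ in $\cA_k$ with $n(\ba-\ba_0)\le TN_i$.
Since $|L(\ba-\ba_0)|<\delta_k$, their coordinates in the basis $(\bb_k,\bb_{k+1})$ of $\Z^2$ are
bounded independently of $i$. We may therefore assume that the set of these pairs of coordinates
does not depend on $i$, and we take it as the support of $g$.

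We may also assume that
$$
\tau(\gamma_1,\gamma_2)=\lim_{i\to\infty}\ (\gamma_1q_k+\gamma_2q_{k+1})/N_i
$$
exists. This form is injective, because $q_k\gg\eta N_i$ and
$q_k/q_{k+1}=[0;a_{k+1},\ldots,a_1]$ has an irrational limit. Set
$$
\chi_i(\gamma_1,\gamma_2)=z^{\gamma_1\bb_k+\gamma_2\bb_{k+1}},\qquad
c^{(i)}=c_k,\qquad d^{(i)}=d_kz^{\ba_0}.
$$
Then $(i)$ follows from \eqref{size} and Lemma \ref{sparse}.

As $k$ is odd, we have $\cA_k\subset\cC^+$ and $\cA_k+\bb_k\subset\cC^-$. Suppose that $\ba$
minimizes some $\phi_t$ on $\cC^+$ (resp. $\cC^-$) and that $n(\ba)>C_1\eta N_i$. Comparison with
$\ba_0$ (resp. $\ba_0+\bb_k$) gives $|L(\ba)+\rho|<\delta_k$. So $\ba$ lies in $\cA_k$ (resp. in
$\cA_k+\bb_k$). Consequently, a corner of abscissa $n$ in $(C_1\eta N_i,TN_i]$ yields a vertex
$\gamma$ of $g$ with
$$
n/N_i-C_1\eta-o(1)\le\tau(\gamma)\le n/N_i+o(1).
$$
In the same way, a segment of Lemma \ref{corners} lying in this range yields an edge of $g$. Take
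$C=2R^2C_1$. Since $g$ has finitely many vertices, $(iii)$ follows. So does $(ii)$, if we use the
first corner beyond $X=(\Delta+C\eta)N_i$.

For $(iv)$, let $q_l\le X<q_{l+1}$, and choose $j$ in $\{l-1,l\}$ with $a_{j+2}=1$. Then
$q_j\le X<q_{j+2}$, and $\bb_{j+2}-\bb_j=\bb_{j+1}$ is primitive. Along a subsequence, the segment
$[\bb_j,\bb_{j+2}]$ yields a fixed edge of $g$, and $q_j/q_{j+1}$ tends to a limit $\vartheta$.
They have the required properties.
\end{proof}

\section{Slopes with unbounded partial quotients}\label{unbounded}

In this case, the explicit approximations suffice, as they do in \cite[Section 5]{BL}.

\begin{lemma}\label{liouville}
If $\theta$ has unbounded partial quotients, then
$\omega_n(\xi_{\theta,\rho}(\beta,\alpha);K)$ is infinite for every admissible point in $K^2$ and
every $n\ge1$.
\end{lemma}

\begin{proof}
Let $\ba_0$ be the first point of $\cA_k$. If $n(\ba_0)\ge\sqrt{q_kq_{k+1}}$, put $\zeta_k=c_k$
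and $M_k=q_k$. Otherwise, put $\zeta_k=c_k+d_kz^{\ba_0}$ and $M_k=\sqrt{q_kq_{k+1}}$. In both
cases, Lemma \ref{sparse} gives
$$
h(\zeta_k)\ll M_k,\qquad
-\log|\xi_{\theta,\rho}(\beta,\alpha)-\zeta_k|\gg M_k\sqrt{q_{k+1}/q_k}
$$
for large $k$. The value $\xi_{\theta,\rho}(\beta,\alpha)$ being transcendental, we get
$\omega_1=\infty$. Finally, $\omega_n\ge\omega_1$.
\end{proof}

This proves Theorem \ref{main} for such slopes. It also proves Theorem \ref{uniform} for them,
since every transcendental real number satisfies $\min\{w_1,\widehat w_n\}\le n$; see \cite{BS}.

\section{Multiplicity estimates}\label{zero}

Let $\Gamma$ be a lattice and $\ell:\Gamma\to\R$ a linear form, whose values we call weights. For
$A$ in $K[\Gamma]$, or for a vector or a polynomial $A$ with coefficients in $K[\Gamma]$, let
$\ell^-(A)$ and $\ell^+(A)$ be the smallest and the largest weight of the monomials $Z^\gamma$
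occurring in $A$. We agree that $\ell^-(0)=+\infty$, so that $\ell^-$ is a valuation on
$K[\Gamma]$. The width of a nonzero $A$ is
$$
\wid(A)=\ell^+(A)-\ell^-(A).
$$
Our first estimate uses one vertex of each series.

\begin{lemma}\label{vertex}
Let $\Gamma=\Gamma_1\oplus\cdots\oplus\Gamma_r$, and let $\gamma_j$ be a vertex of
$g_j\in K[\Gamma_j]$. Let $A\in K[\Gamma][Y_1,\ldots,Y_r]$ be nonzero, of degree at most $n_j$ in
$Y_j$. Assume that
$$
\ell(\gamma_j)>\wid(A)+\sum_{l<j}n_l\,\ell(\gamma_l),\qquad1\le j\le r.
$$
Then $\ell^-(A(g_1,\ldots,g_r))\le\ell^+(A)+\sum_jn_j\,\ell(\gamma_j)$.
\end{lemma}

\begin{proof}
Choose an injective linear form $\phi:\Gamma\to\R$ which attains its minimum on the support of
each $g_j$ at $\gamma_j$. Write $A=\sum_JA_JY^J$. For $A_J\ne0$, the exponent on which $\phi$ is
minimal in $A_Jg_1^{J_1}\cdots g_r^{J_r}$ is $\pi_J+\sum_jJ_j\gamma_j$, with $\pi_J$ in the support
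of $A_J$. These exponents have distinct weights: given $J\ne J'$, apply the assumption to the
largest $j$ with $J_j\ne J'_j$. So the one among them on which $\phi$ is minimal occurs in
$A(g_1,\ldots,g_r)$.
\end{proof}

Lemma \ref{vertex} is wasteful when no vertex has a weight just above $\wid(A)$. We then use an
edge, together with the following positivity statement.

\begin{lemma}\label{chain}
Let $(i_t,j_t)$, $1\le t\le M$, be distinct pairs of integers with $i_1\le\cdots\le i_M$ and
$0\le j_1\le\cdots\le j_M$. A non-trivial linear combination of the $W^{i_t}(1+W)^{j_t}$ with
complex coefficients has order at most $\max_t(i_t+M-t)$ at $W=0$.
\end{lemma}

\begin{proof}
Set $k_t=\max_{s\le t}(i_s+t-s)$. The sequences $(k_t)$ and $(i_t+j_t)$ are strictly increasing,
and $i_t\le k_t\le i_t+j_t$. It is enough to show that the determinant of the coefficients of
$W^{k_1},\ldots,W^{k_M}$ in our $M$ functions is nonzero.

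The coefficient of $W^k$ in $W^i(1+W)^j$ is the number of paths from $(i,j)$ to $(k,0)$ with steps
$(0,-1)$ and $(1,-1)$. By the lemma of Lindstr\"om, Gessel and Viennot \cite{GV}, the determinant
counts the families of vertex-disjoint paths from the points $(i_t,j_t)$ to the points $(k_t,0)$,
each family carrying the sign of its permutation. Let $s<t$. In such a family, the $t$-th path
meets the level $j_s$ strictly to the right of $(i_s,j_s)$, and it then stays to the right of the
$s$-th path. Hence only the identity permutation occurs. One family exists: let the $t$-th path
have abscissa $\min\{i_t+j_t-j,\,k_t\}$ at level $j$. So the determinant is positive.
\end{proof}

\begin{lemma}\label{edge}
Let $\Gamma=\Z^2$. Let $g\in K[\Gamma]$ have an edge $[\gamma,\gamma+\gamma']$, with $\gamma'$
primitive and with coefficient $1$ at both ends. Assume that $x=\ell(\gamma)$ and
$y=\ell(\gamma')$ are positive and that
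$$
x\le\Delta+\varepsilon,\qquad\Delta<x+y,\qquad|x-\vartheta y|\le\varepsilon,
$$
where $\vartheta$ is irrational with partial quotients at most $B$. Every nonzero
$A\in K[\Gamma][Y]$ of degree at most $n$ and width at most $\Delta$ satisfies
$$
\ell^-(A(g))-\ell^-(A)\le(n+2)(\Delta+2n\varepsilon)+O_B\bigl(y\log(n+2)\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $\ell^-(A)=0$. Let $\phi$ be a nonzero linear form whose minimum on the support
of $g$ is attained exactly on the edge. Among the terms $Z^\pi Y^j$ of $A$, keep those for which
$\phi(\pi+j\gamma)$ is minimal. For them we have $\pi+j\gamma=\pi_0+i\gamma'$, with a fixed $\pi_0$
and an integer $i$. With $W=Z^{\gamma'}$, the part of $A(g)$ supported on $\pi_0+\Z\gamma'$ is
$Z^{\pi_0}$ times a non-trivial combination of the corresponding $W^i(1+W)^j$. The pairs $(i,j)$
satisfy
\begin{equation}\label{band}
0\le\ell(\pi_0)+iy-jx\le\Delta.
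\end{equation}
For two of them with $j<j'$, we get $(i'-i)y\ge x-\Delta>-y$, whence $i\le i'$. Thus Lemma
\ref{chain} applies. For some $t$, it gives
$$
\ell^-(A(g))\le\ell(\pi_0)+y(i_t+M-t)\le\Delta+j_tx+y(M-t).
$$
By \eqref{band}, all the numbers $i-j\vartheta$ lie in one interval of length
$(\Delta+2n\varepsilon)/y$. The discrepancy estimate for the multiples of $\vartheta$
\cite[Chapter 2, Theorem 3.4]{KN}, applied to the range $j_t\le j\le n$, yields
$$
M-t\le(n-j_t+1)\,\frac{\Delta+2n\varepsilon}{y}+O_B\bigl(\log(n+2)\bigr).
$$
The lemma follows.
\end{proof}

\section{From numerical to functional approximation}\label{transfer}

Let $S$ be a finite set of places of $K$ containing the archimedean ones. We use the Subspace
Theorem of Schmidt and Schlickewei in the following form \cite[Theorem 7.2.2]{BG}. For $v$ in $S$,
let $L_{v,1},\ldots,L_{v,D}$ be linearly independent linear forms in $D$ variables over $K$, and
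let $\varepsilon>0$. Then the nonzero $\bx$ in $K^D$ with
\begin{equation}\label{subspace}
\prod_{v\in S}\prod_{j=1}^D|L_{v,j}(\bx)|_v\ \prod_{v\notin S}|\bx|_v^D
\le\exp(-\varepsilon h(\bx))
\end{equation}
lie in finitely many proper subspaces. We also use its consequence on unit equations
\cite[Section 7.4]{BG}: up to proportionality, a homogeneous linear equation has only finitely
many solutions in $S$-units with no vanishing proper subsum.

Let $\Gamma=\Z^d$, let $(N_i)$ tend to infinity, and let $\chi_i$ be homomorphisms from $\Gamma$ to
the group of $S$-units such that the limits
$$
\ell_v(\gamma)=-\lim_{i\to\infty}\frac{\log|\chi_i(\gamma)|_v}{N_i},\qquad v\in S,
$$
exist. The $\ell_v$ are linear forms with sum zero. We extend them to $\R^d$, and we measure
weights with $\ell=\ell_{v_0}$. We make three assumptions, in which $0<\lambda\le1$.

\smallskip
(H1) The group $\ell(\Gamma)$ is dense in $\R$.

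(H2) The forms $\ell_v$ have no common zero in $\Gamma\setminus\{0\}$.

(H3) We have $\ell\le\lambda\sum_{v\in S}\max\{0,\ell_v\}$ on $\R^d$.
\smallskip

We write $\langle\cdot,\cdot\rangle$ for the standard bilinear pairing.

\begin{proposition}\label{key}
Let $\bff\in\Z[\Gamma]^m$ satisfy $\ell^-(\bff)\ge0$. Let $H\ge0$ and $\omega>0$, and suppose that
there are nonzero vectors $\bp_i$ in $K^m$ with
$$
h(\bp_i)\le(H+o(1))N_i,\qquad
|\langle\chi_i(\bff),\bp_i\rangle|_{v_0}\le|\bp_i|_{v_0}\exp\bigl(-(\omega+o(1))N_i\bigr).
$$
Then, for every $\varepsilon>0$, there are nonzero $\bQ$ and $\bQ'$ in $\Z[\Gamma]^m$, of width at
most $\lambda H+\varepsilon$, such that
\begin{align}
\ell^-(\langle\bQ,\bff\rangle)-\ell^-(\bQ)&\ge\omega-mH+\frac m\lambda\wid(\bQ)-\varepsilon,
\label{keya}\\
\ell^-(\langle\bQ',\bff\rangle)-\ell^+(\bQ')&\ge\lambda(\omega-H)-\varepsilon.\label{keyb}
\end{align}
\end{proposition}

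\begin{proof}
The coordinates of $\bp_i$ may satisfy linear relations over $K[\Gamma]$. We attach to the
subspace cut out by these relations a dimension $k$, a degree $\sigma$ and an order of contact $s$
with $\bff$. The Subspace Theorem gives an inequality between them, and linear algebra then
produces $\bQ$ and $\bQ'$.

\smallskip
\emph{Step 1. The module of relations.}
Put $\Lambda=K[\Gamma]$. Since $\Lambda^m$ is countable, we may pass to a subsequence along which,
for each $\bu$ in $\Lambda^m$, the number $\langle\chi_i(\bu),\bp_i\rangle$ is either zero for all
large $i$ or nonzero for all large $i$. The $\bu$ of the first kind form a $\Lambda$-module $\cR$.
Let $m-k$ be its rank.

If $b\in\Lambda$ is nonzero, then $\chi_i(b)\ne0$ for large $i$. Otherwise, by the theorem on unit
equations, some $\chi_i(\gamma)$ with $\gamma\ne0$ would be constant along a subsequence, against
(H2). As the $\bp_i$ are nonzero, $\cR$ cannot contain $b\Lambda^m$. Hence $1\le k\le m$. We define
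$$
s^*=\sup\bigl\{\ell^-(b\bff-\bu)-\ell^-(b):\ b\in\Lambda\setminus\{0\},\ \bu\in\cR\bigr\},
\qquad s=\min\{s^*,\omega\}.
$$
Taking $b=1$ and $\bu=0$ shows that $s\ge0$.

\smallskip
\emph{Step 2. The degree.}
We may assume that $\ell(1,0,\ldots,0)\ne0$. For a bounded interval $I$ and a positive integer
$U$, set
$$
B(I,U)=\{\gamma\in\Gamma:\ \ell(\gamma)\in I,\ |\gamma_2|,\ldots,|\gamma_d|\le U\}.
$$
By (H1) and Weyl's equidistribution theorem, $B(I,U)$ has $(|I|+o(1))\,M_U$ elements as $U$ tends
to infinity, where $M_U=(2U)^{d-1}/|\ell(1,0,\ldots,0)|$. Changing $U$ by a bounded amount adds or
removes $o(M_U)$ elements.

Let $V(I,U)$ be the image in $\Lambda^m/\cR$ of the $K$-space of vectors supported in $B(I,U)$. We
let $U$ tend to infinity along a sequence for which $\dim V(I,U)/M_U$ converges whenever $I$ has
rational endpoints. Adding one point to the support raises the dimension by at most $m$. So the
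limit exists for all $I$ and is continuous in the endpoints. Multiplication by $Z^\gamma$ shows
that it is unchanged when $I$ is translated by $\ell(\gamma)$. By (H1), it depends only on the
length of $I$, and we denote it by $\psi(|I|)$.

For overlapping intervals $I$ and $J$, we have $V(I\cup J,U)=V(I,U)+V(J,U)$ and
$V(I\cap J,U)\subset V(I,U)\cap V(J,U)$. Thus $\psi(X+Y)+\psi(X-Y)\le2\psi(X)$ for $0\le Y\le X$,
and $\psi$ is concave.

Some $k$ standard basis vectors are $\Lambda$-independent modulo $\cR$, which gives
$\psi(X)\ge kX$. Multiplying $m-k$ independent elements of $\cR$ by monomials gives
$\psi(X)\le kX+O(1)$. A bounded concave function on $[0,\infty)$ converges, so
\begin{equation}\label{psi}
\psi(X)=kX+\sigma+o(1)\quad\text{as }X\to\infty,\qquad\text{with }\sigma\ge0.
\end{equation}

\smallskip
\emph{Step 3. Use of the Subspace Theorem.}
Fix $X$ and $U$ large, and let $V=V([0,X],U)$, of dimension $D$. Say that the class of $\bu$ in $V$
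has \emph{level} $t$ at $v$ if
$$
|\langle\chi_i(\bu),\bp_i\rangle|_v\le|\bp_i|_v\exp\bigl(-(t+o(1))N_i\bigr).
$$
The elements of level $t$ form a subspace. Suppose that, for each $v$ in $S$, we have a basis of
$V$ whose elements have levels $t_{v,1},\ldots,t_{v,D}$ at $v$. We claim that
\begin{equation}\label{levels}
\sum_{v\in S}\sum_{j=1}^Dt_{v,j}\le DH.
\end{equation}

Call \emph{generators} the classes of the products of a standard basis vector by $Z^\gamma$, with
$\gamma$ in $B([0,X],U)$. Fix a basis of $V$ made of generators, and let $\bx_i\in K^D$ be the
vector of the corresponding numbers $\langle\chi_i(\bu),\bp_i\rangle$. We have $h(\bx_i)\ll N_i$,
and $|\bx_i|_v\le|\bp_i|_v$ for $v$ outside $S$. The basis at $v$ defines independent linear forms
$L_{v,j}$, for which the left side of \eqref{subspace} at $\bx_i$ is at most
$\exp((DH-\sum t_{v,j}+o(1))N_i)$. If \eqref{levels} were false, infinitely many $\bx_i$ would lie
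in one proper subspace. This contradicts the definition of $\cR$, and the claim is proved.

\smallskip
\emph{Step 4. The main inequality.}
We show that
\begin{equation}\label{mainineq}
\frac\sigma\lambda+\omega-s\le kH.
\end{equation}
For a linear form $\phi$ on $\R^d$, let $\Theta(\phi)$ be the maximum of $\sum\phi(\gamma)$ over
the bases of $V$ made of generators, where $\gamma$ runs through their exponents. A generator with
exponent $\gamma$ has level $\ell_v(\gamma)$ at $v$. So there is at each place $v$ a basis whose
levels add up to $\Theta(\ell_v)$.

The convex set of the forms $\sum_vt_v\ell_v$ with $0\le t_v\le1$ has support function
$\sum_v\max\{0,\ell_v\}$. By (H3), we can therefore write $\ell/\lambda=\sum_vt_v\ell_v$ with such
coefficients, and then $-\ell/\lambda=\sum_v(1-t_v)\ell_v$. The function $\Theta$ is subadditive
and positively homogeneous, whence
\begin{equation}\label{convex}
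\sum_{v\in S}\Theta(\ell_v)\ge\frac{\Theta(\ell)+\Theta(-\ell)}\lambda.
\end{equation}
Choosing generators by decreasing weight, and then by increasing weight, we find
\begin{equation}\label{greedy}
\begin{aligned}
\Theta(\ell)&=\int_0^X\dim V([t,X],U)\,dt,\\
\Theta(-\ell)&=-XD+\int_0^X\dim V([0,t],U)\,dt.
\end{aligned}
\end{equation}

At $v_0$ we can do better if $s<\omega$. Let the integer $C_0$ bound the weights and the absolute
values of the coordinates of the exponents in $\bff$. For $\omega\le t\le X-C_0$, consider the
classes of the $Z^\gamma\bff$ with $\gamma$ in $B([t-\omega,t-s),U-C_0)$. They belong to $V$ and
have level $t$ at $v_0$. They are also linearly independent modulo $V([t,X],U)$. Indeed, a
relation would give $b\ne0$ and $\bu\in\cR$ with $\ell^-(b)<t-s$ and $\ell^-(b\bff-\bu)\ge t$,
whereas $s=s^*$. So the elements of level $t$ at $v_0$ form a space of dimension at least
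$$
\dim V([t,X],U)+\#B([t-\omega,t-s),U-C_0).
$$
For the other $t$ in $[0,X]$, this space contains $V([t,X],U)$. A basis adapted to this decreasing
filtration has levels whose sum is at least
$$
\Theta(\ell)+\bigl((\omega-s)(X-C_0-\omega)+o(1)\bigr)M_U .
$$

We insert these bases in \eqref{levels}, use \eqref{convex} and \eqref{greedy}, divide by $M_U$
and let $U$ tend to infinity. This gives
$$
\frac1\lambda\Bigl(2\int_0^X\psi(t)\,dt-X\psi(X)\Bigr)+(\omega-s)(X-C_0-\omega)\le H\psi(X).
$$
Dividing by $X$ and using \eqref{psi}, we obtain \eqref{mainineq}.

\smallskip
\emph{Step 5. Construction of $\bQ$ and $\bQ'$.}
Let $\varepsilon'>0$ be small, and choose $b\ne0$ and $\bu\in\cR$ with
$\ell^-(b\bff-\bu)\ge\ell^-(b)+s-\varepsilon'$. For $\Delta>0$, let $E$ be the space of the $\bQ$ in
$\Lambda^m$ which are supported in $B=B([0,\Delta],U)$ and satisfy $\langle\bQ,\bu\rangle=0$. For
$\bQ$ in $E$, we have $b\langle\bQ,\bff\rangle=\langle\bQ,b\bff-\bu\rangle$, hence
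\begin{equation}\label{order}
\ell^-(\langle\bQ,\bff\rangle)\ge\ell^-(\bQ)+s-\varepsilon'.
\end{equation}

We bound the dimension of $E$ from below. Its equations say that the constant term of
$\langle\bQ,Z^\gamma\bu\rangle$ vanishes for every $\gamma$. Their rank is the dimension of the span
of the restrictions of the $Z^\gamma\bu$ to $-B$. The $Z^\gamma\bu$ with nonzero restriction are
supported in $B([-X,X],U+C_1)$, provided that $X$ and $C_1$ are large in terms of $\bu$ and
$\Delta$. Let $\cR(I)$ be the space of the elements of $\cR$ supported in $B(I,U+C_1)$. It has
dimension $(m|I|-\psi(|I|)+o(1))M_U$. Restriction to $-B$ annihilates the subspace
$\cR([-X,-\Delta))\oplus\cR((0,X])$ of $\cR([-X,X])$. So the rank of our equations is at most
$$
\bigl(m\Delta-\psi(2X)+\psi(X-\Delta)+\psi(X)+o(1)\bigr)M_U .
$$
As $X$ is arbitrarily large, \eqref{psi} gives
\begin{equation}\label{dimE}
\dim E\ge(k\Delta-\sigma-o(1))M_U .
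\end{equation}

Take first $\Delta=\sigma/k+\varepsilon'$, and let $\bQ$ be a nonzero element of $E$. By
\eqref{mainineq}, we have $\sigma/k\le\lambda H$ and
$$
s\ge\omega-k\Bigl(H-\frac\sigma{k\lambda}\Bigr)\ge\omega-m\Bigl(H-\frac\sigma{k\lambda}\Bigr)
\ge\omega-mH+\frac m\lambda\bigl(\wid(\bQ)-\varepsilon'\bigr).
$$
Together with \eqref{order}, this proves \eqref{keya}.

Take next $\Delta=\lambda H+2\varepsilon'$. Since $\lambda\le1$ and $0\le s\le\omega$, inequality
\eqref{mainineq} gives
$$
k\Delta-\sigma\ge\lambda(\omega-s)+2\varepsilon'>\max\{0,\lambda\omega-s+\varepsilon'\}.
$$
By \eqref{order}, the condition $\ell^-(\langle\bQ',\bff\rangle)\ge\lambda\omega$ amounts to at most
$$
\bigl(\max\{0,\lambda\omega-s+\varepsilon'\}+o(1)\bigr)M_U
$$
linear equations on $E$. In view of \eqref{dimE}, it has a nonzero solution $\bQ'$. As
$\ell^+(\bQ')\le\Delta$, this proves \eqref{keyb}.

Finally, apply to the coefficients of $\bQ$ a $\Q$-linear map $K\to\Q$ which does not annihilate
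all those of weight $\ell^-(\bQ)$, and clear denominators. Do the same for $\bQ'$. Since $\bff$ has
integer coefficients, all the inequalities are preserved.
\end{proof}

\section{Exponents at algebraic points}\label{proofs}

All slopes now have bounded partial quotients. We first combine Lemma \ref{limit} and Proposition
\ref{key}. We keep the notation and the assumptions of Theorem \ref{several}, fix $\bn$, and put
$m=\prod_j(1+n_j)$. For $r=1$, the assumption of independence is void and $\lambda$ is the number
occurring in Theorem \ref{main}.

Suppose that $N_i$ tends to infinity and that there are nonzero polynomials $P_i$ over $K$, of
multidegree at most $\bn$, with
\begin{equation}\label{hyp}
\begin{aligned}
h(P_i)&\le(H+o(1))N_i,\\
|P_i(\xi_1,\ldots,\xi_r)|_{v_0}&\le|P_i|_{v_0}\exp\bigl(-(\omega+o(1))N_i\bigr),
\end{aligned}
\end{equation}
where $\omega>0$. Let $T$ be large and $\eta$ small. We apply Lemma \ref{limit} to each pair
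$(\theta_j,\rho_j)$, and obtain $\tau_j$ and $g_j$ on a copy $\Gamma_j$ of $\Z^2$. On
$\Gamma=\Gamma_1\oplus\cdots\oplus\Gamma_r$, we use the weight $\ell=\sum_je^{(j)}_{v_0}\tau_j$.
Below, $O(\eta)$ denotes a quantity bounded by $\eta$ times a constant independent of $\eta$, $T$
and $i$.

\begin{lemma}\label{functional}
There are nonzero $A,A'$ in $\Z[\Gamma][Y_1,\ldots,Y_r]$, of multidegree at most $\bn$ and width at
most $\lambda H+O(\eta)$, such that
\begin{align}
\ell^-(A(g_1,\ldots,g_r))-\ell^-(A)&\ge\omega-mH+\frac m\lambda\wid(A)-O(\eta),\label{funa}\\
\ell^-(A'(g_1,\ldots,g_r))-\ell^+(A')&\ge\lambda(\omega-H)-O(\eta).\label{funb}
\end{align}
\end{lemma}

\begin{proof}
Choose $S$ so that all the $\beta_j$ and $\alpha_j$ are $S$-units, and let $\chi_i$ be the product
of the homomorphisms given by Lemma \ref{limit}. Then $\ell_v=\sum_je_v^{(j)}\tau_j$. Assumption
(H1) holds because $\tau_1$ is injective. Assumption (H2) holds because the $\tau_j$ are injective
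and the $\be^{(j)}$ are independent. Assumption (H3) is the definition of $\lambda$.

Let $\bp_i$ be the vector of coefficients of
$P_i(c_1^{(i)}+d_1^{(i)}Y_1,\ldots,c_r^{(i)}+d_r^{(i)}Y_r)$. This substitution and its inverse have
coefficients of height $O(\eta N_i)$. Therefore
\begin{equation}\label{affine}
h(\bp_i)=h(P_i)+O(\eta N_i),\qquad\log|\bp_i|_{v_0}=\log|P_i|_{v_0}+O(\eta N_i).
\end{equation}
Let $\bff$ be the vector of the products $g_1^{J_1}\cdots g_r^{J_r}$ with $0\le J_j\le n_j$. If
$e_{v_0}^{(j)}T\ge\omega$ for all $j$, Lemma \ref{limit} $(i)$ shows that the assumptions of
Proposition \ref{key} hold with $H+O(\eta)$ and $\omega-O(\eta)$ in place of $H$ and $\omega$. We
apply it with $\varepsilon=\eta$, and take $\bQ$ and $\bQ'$ as the vectors of coefficients of $A$
and $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider two admissible points, in $K^2$ and in $K'^2$. Let $\xi$ and $\xi'$ be the values of
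$\xi_{\theta,\rho}$ at these points, and mark with a prime all the data attached to the second one.
Put $m=n+1$. We claim that
\begin{equation}\label{claim}
\omega_n(\xi;K)>m\quad\Longrightarrow\quad
\omega_n(\xi';K')\ge\frac{\lambda'}\lambda\,\omega_n(\xi;K).
\end{equation}

Let $m<\omega<\omega_n(\xi;K)$. By Northcott's theorem, \eqref{hyp} holds with $N_i=h(P_i)$ and
$H=1$. Let $A$ be given by Lemma \ref{functional}, multiplied by a monomial so that
$\ell^-(A)=0$. Put $x=\wid(A)/\lambda$. Then $0\le x\le1+O(\eta)$, and $\tau$ takes its values in
$[0,x/\|\be\|]$ on the support of $A$.

We now specialize at the second point, for which Lemma \ref{limit} provides $\chi_i'$, $c'^{(i)}$
and $d'^{(i)}$ with the same $g$ and $\tau$. Let $A_i\in K'[Y]$ be obtained by applying $\chi'_i$
to the coefficients of $A$. As $\tau$ is injective, each nonzero coefficient has a single dominant
monomial at $v_0'$. Hence $A_i\ne0$ for large $i$, and
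$$
\log|A_i|_{v_0'}=o(N_i),\qquad h(A_i)\le\Bigl(\frac{\|\be'\|}{\|\be\|}\,x+o(1)\Bigr)N_i .
$$
Set $P_i'(Y)=A_i((Y-c'^{(i)})/d'^{(i)})$. Using \eqref{funa}, Lemma \ref{limit} $(i)$ with $T$
large, and the analogue of \eqref{affine}, we get, for large $i$ and a constant $C>0$ independent
of $\eta$,
$$
h(P_i')\le\frac{\|\be'\|}{\|\be\|}\,(x+C\eta)N_i,\qquad
-\log\frac{|P_i'(\xi')|_{v_0'}}{|P_i'|_{v_0'}}
\ge\frac{e'_{v_0'}}{e_{v_0}}\,(\omega-m+mx-C\eta)N_i .
$$
For small $\eta$, the last quantity tends to infinity. Since $\xi'$ is transcendental, infinitely
many of the $P'_i$ are pairwise non-proportional. Thus
$$
\omega_n(\xi';K')\ge\frac{\lambda'}\lambda\cdot\frac{\omega-m+mx-C\eta}{x+C\eta}
\ge\frac{\lambda'}\lambda\Bigl(m+\frac{\omega-m-O(\eta)}{1+O(\eta)}\Bigr).
$$
Letting $\eta$ tend to $0$, and then $\omega$ to $\omega_n(\xi;K)$, we obtain \eqref{claim}.

We apply \eqref{claim} in both directions between the given point and $(1/2,1)\in\Q^2$. If
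$\Omega_n>m$, it gives $\omega_n(\xi;K)\ge\lambda\Omega_n$. This inequality also holds if
$\Omega_n=m$, because $\omega_n(\xi;K)\ge m$. Conversely, if $\omega_n(\xi;K)>m$, it gives
$\omega_n(\xi;K)\le\lambda\Omega_n$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
Put $\Pi=\prod_j(1+\kappa_jn_j)$, and assume that \eqref{hyp} holds with $H=1$. Let $A$ be given by
Lemma \ref{functional}, and set $\Delta_0=\wid(A)+\eta$. By Lemma \ref{limit} $(ii)$, with $T$
large, we can choose successively vertices $\gamma_j$ of $g_j$ such that
$$
\Delta_{j-1}<\ell(\gamma_j)\le\kappa_j\Delta_{j-1}+O(\eta),\qquad\text{where }
\Delta_j=\Delta_{j-1}+n_j\,\ell(\gamma_j).
$$
By Lemma \ref{vertex}, the left side of \eqref{funa} is at most
$\Delta_r\le\Pi\wid(A)+O(\eta)$. Since $0\le\wid(A)\le\lambda+O(\eta)$, we deduce that
$$
\omega-m\le\Bigl(\Pi-\frac m\lambda\Bigr)\wid(A)+O(\eta)\le\max\{0,\lambda\Pi-m\}+O(\eta).
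$$
Hence $\omega\le\max\{m,\lambda\Pi\}$. With $N_i=h(P_i)$, this is the asserted bound.

If a nonzero polynomial $P$ over $K$ vanished at $(\xi_1,\ldots,\xi_r)$, then \eqref{hyp} would
hold for every $\omega$, with $P_i=P$, $N_i=i$ and $H=1$. So the $\xi_j$ are algebraically
independent.
\end{proof}

Corollary \ref{cormu} is the case $n=1$, $K=\Q$ of Theorem \ref{main}. Corollary \ref{corgeneric}
follows from Theorem \ref{several} with $r=1$, since its assumption reads $\lambda R(\theta)\le1$.

\begin{proof}[Proof of Theorem \ref{golden}]
By Theorem \ref{main}, it suffices to bound $\Omega_n$ for $\rho=0$. Let $0<\omega<\Omega_n$. At
the point $(1/2,1)$, condition \eqref{hyp} holds with $H=1$, and we have $\lambda=1$ and
$\ell=\tau\log2$. Let $A'$ be given by Lemma \ref{functional}, and set
$\Delta=\max\{1,\wid(A')\}=1+O(\eta)$. Lemma \ref{limit} $(iv)$ provides an edge to which Lemma
\ref{edge} applies, with $\varepsilon=O(\eta)$ and $y\le R(\theta)^2+O(\eta)$. In view of
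\eqref{funb},
$$
\omega-1\le n+2+O_\theta\bigl(\log(n+2)\bigr)+O(\eta).
$$
We conclude by letting $\eta$ tend to $0$, with $n$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\xi=\xi_{\theta,\rho}(\beta,\alpha)$, let $0<w<\widehat w_n(\xi)$, and let
$0<\varepsilon<1$. We take for $(N_i)$ an increasing sequence of abscissae of corners, and put
$H_0=(1-\varepsilon)\|\be\|$. For large $i$, inequality \eqref{defwn} with $X=\exp(H_0N_i)$ has a
solution $P_i$ with coprime coefficients. Then $h(P_i)=\log|P_i|_{v_0}$, and we may assume that
$h(P_i)/N_i$ tends to a limit $H\le H_0$. So \eqref{hyp} holds with $\omega=H+wH_0$.

The polynomial $A'$ of Lemma \ref{functional} has width at most $(1-\varepsilon)e_{v_0}+O(\eta)$.
By Lemma \ref{limit} $(iii)$, the Laurent polynomial $g$ has a vertex $\gamma$ with
$e_{v_0}-O(\eta)\le\ell(\gamma)\le e_{v_0}$. For small $\eta$, Lemma \ref{vertex} applies, and
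\eqref{funb} gives
$$
w(1-\varepsilon)e_{v_0}-O(\eta)\le\ell^-(A'(g))-\ell^+(A')\le n\,e_{v_0}.
$$
Letting $\eta$, and then $\varepsilon$, tend to $0$, we get $w\le n$. Hence
$\widehat w_n(\xi)=n$.
\end{proof}

\end{document}
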